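\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tH}{\widetilde H}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hSt}{\widehat{\mathrm{St}}}
\newcommand{\Gal}{\mathrm{Gal}}
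\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ta}{\mathrm{Ta}_p}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ind}{\mathrm{ind}}

\title[Anticyclotomic exceptional zeros]{Anticyclotomic exceptional zeros and\\ completed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a Hilbert newform of parallel weight two which is Steinberg at a prime $\cP$, and let $K$ be a CM extension in which $\cP$ splits. A theorem of Molina expresses the derivative of the anticyclotomic $p$-adic $L$-function as an automorphic $\cL$-invariant times a toric period or a Heegner point. We give a short proof of both cases. The cocycle that defines the $\cL$-invariant becomes a coboundary on completed homology, and a coboundary vanishes on the stabilizer of a CM point. We also correct the definition of the indefinite $p$-adic $L$-function and the value of an Euler factor.
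\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a modular elliptic curve over a totally real field $F$, and let $\pi$ be its automorphic representation. (The theorem below holds for every cuspidal $\pi$ of parallel weight $2$ and trivial central character.) Fix a totally imaginary quadratic extension $K/F$ and a prime $\cP\mid p$ of split multiplicative reduction, so that $\pi_\cP$ is the Steinberg representation.

CM points of $\cP$-power conductor define a measure $\mu$ on the anticyclotomic Galois group $\cG_{K,\cP}\simeq\Z_p^{[F_\cP:\Q_p]}$. Its nature depends on the local root numbers. In the \emph{definite case} its values are numbers, and it interpolates square roots of the values $L(1/2,\pi_K,\chi)$. In the \emph{indefinite case} its values are Heegner points, whose heights give the derivatives $L'(1/2,\pi_K,\chi)$. In both cases the total mass of $\mu$ is zero. This is an \emph{exceptional zero}, and the problem is to compute the derivative there. The earlier results are as follows.

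\begin{itemize}
\item The cyclotomic model is the formula conjectured in \cite{MTT} and proved by Greenberg and Stevens \cite{GS}. Spie{\ss} \cite{Sp1} treated Hilbert modular forms using the automorphic $\cL$-invariants that originate in Darmon's work \cite{Da}.
\item For $\cP$ split in $K$, the definite formula is due to Bertolini and Darmon \cite{BD2} over $\Q$ and to Molina \cite{Mo} in general. See \cite{BG} and \cite{HM} for several primes and other quadratic extensions.
\item The indefinite formula was conjectured in \cite{BD1}. Castella \cite{Ca1} proved its localization at $p$ for modular curves, using Hida families, a $p$-adic Gross--Zagier formula and an explicit reciprocity law. The general statement is Molina's. His argument uses a theorem of Ding on Breuil's $\cL$-invariants and both the complex and the $p$-adic uniformization of $A$ \cite[\S\S6.2, 6.4]{Mo}. Later work \cite{Di}, \cite{Ca2} quotes these two sources.
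\end{itemize}

Let $L_\cP^{\df}(\pi_K)$ and $L_\cP^{\ind}(\pi_K)$ be the elements of the Iwasawa algebra defined by $\mu$ (Definition \ref{defLp}). Let $\cI$ be the augmentation ideal, and write $\nabla$ for the class in $\cI/\cI^2$. Our purpose is to give a short proof of the main theorem of \cite{Mo}.

\begin{theorem}\label{intro}
Assume that $\pi_\cP$ is Steinberg and that $\cP$ splits in $K$. Then $L_\cP^{\df}(\pi_K)$, respectively $L_\cP^{\ind}(\pi_K)$, lies in $\cI$, and
\begin{align*}
\nabla L_\cP^{\df}(\pi_K)&=\underline{\cL_\cP^{\df}}(\pi)\left(C_KC(\pi_\cP)\frac{L(1/2,\pi_K,1)}{L(1,\pi,ad)}\right)^{1/2},\\
\nabla L_\cP^{\ind}(\pi_K)&=\underline{\cL_\cP^{\ind}}(\pi)\,\log_p(P_T).
\end{align*}
Here $\underline{\cL_\cP^{\bullet}}(\pi)\in\cI/\cI^2$ is the automorphic $\cL$-invariant vector, $C_K\neq0$ is the constant of the interpolation formula, $C(\pi_\cP)=1$, and $P_T\in A(K)\otimes\Q$ is a Heegner point of height $C_KC(\pi_\cP)L'(1/2,\pi_K,1)/L(1,\pi,ad)$. Membership in $\cI$ also holds when $\cP$ does not split.
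\end{theorem}

This statement corrects \cite{Mo} in two places.

First, the indefinite $p$-adic $L$-function is defined there as $\log_p\circ\mu$, on the grounds that the formal logarithm is bounded on the points of $A$ over the anticyclotomic tower. The Appendix shows that this distribution is in general unbounded, so that it is not an element of the Iwasawa algebra. We therefore prove the formula \emph{before} taking logarithms, as an identity in the completed Mordell--Weil group (Theorem \ref{main}). The displayed formula follows for $\Log\circ\mu$, where $\Log$ is any bounded functional that agrees with $\log_p$ on $A(K)$. Such functionals exist, and $\log_p$ is one of them whenever it is bounded.

Second, the non-zero Euler factor $C(\pi_\cP)$ is given in \cite[Theorem 7.5]{Mo} by an expression equal to $-\zeta_\cP(2)$. With the normalization of $C_K$ used there, its value is $1$ (Lemma \ref{toric} and \S\ref{periods}).

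\subsection*{Outline of the proof}
Let $\cO$ be the ring of integers of $F_\cP$. Each CM point $x$ gives a measure $\mu_x$ of mass zero on $\PP^1(F_\cP)$, and $x$ is fixed by a global $\cP$-unit $t\in F_\cP^\times$. The derivative of $\mu$ in a direction $\ell$ is a finite sum of integrals of $\ell_\cP=\ell|_{F_\cP^\times}$ over the annulus $\cO\setminus t\cO$.

Put $\lambda=\ell_\cP-\cL\cdot\ord$, where $\cL$ is the $\cL$-invariant of $\ell_\cP$, and let $c_\lambda$ be the associated cocycle with values in the Steinberg representation. The theorem reduces to $\mu_x(c_\lambda(t))=0$. The definition of $\cL$ shows that the modular parametrization carries $c_\lambda$ to a coboundary $g\mapsto gw-w$, where $w$ is a linear map on the completed homology of the Shimura set or curve (Proposition \ref{key}). We can choose $w$ Galois equivariant, so it can be evaluated on the Kummer class of $x$. Then $\mu_x(c_\lambda(t))=w(xt)-w(x)=0$.

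No $p$-adic families, $p$-adic uniformization, $p$-adic Hodge theory or $p$-adic local-global compatibility are needed. They are replaced by the irreducibility of the Galois representation of $\pi$. The constants come from one geometric series, in place of the intertwining integrals of \cite[\S\S3, 7]{Mo}. We take only definitions from \cite{Mo}.

Several ideas are borrowed. The computation on the annulus is that of \cite{BD2}, \cite{Sp1} and \cite{Mo}, written without fundamental classes. For modular curves, Breuil \cite{Br} showed that the $\cL$-invariant determines which extension of the Steinberg representation maps to completed cohomology, and used the Galois action there to remove the dependence on a sign; see also \cite{Sp2}. Lemma \ref{Hill} is the homological form of an observation of Hill \cite{Hi}. Kummer classes of CM points in a tower appear in Howard's work \cite{Ho}. Measures on $\PP^1$ with values in completed Mordell--Weil groups or in Galois cohomology appear in \cite{DF}, \cite{FG} and \cite{Fo}. What we add is that the exceptional zero formula follows by evaluating Breuil's extra vector on the Kummer class of a CM point.

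\subsection{Notation}
Fix embeddings of $\bar\Q$ in $\C$ and $\C_p$. Let $L\subset\bar\Q$ be the Hecke field of $\pi$, which is totally real, and let $E$ be its closure in $\C_p$. Let $\varpi$ be a uniformizer of $\cO$ and $q=\#(\cO/\varpi)$. We write $\hat F$ for the finite adeles, $\hat F^\cP$ for the finite adeles away from $\cP$, and $\Gal_M$ for the absolute Galois group of a field $M$.

Let $T=K^\times/F^\times$, viewed as a torus over $F$. Let $\Sigma$ be the set of finite places $v\ne\cP$ with $\Hom_{T(F_v)}(\pi_v,\C)=0$, and define $k\in\{0,1\}$ by $k\equiv\#\Sigma+[F:\Q]\pmod 2$. The definite case is $k=0$ and the indefinite case is $k=1$. Let $B$ be a quaternion algebra ramified exactly at $\Sigma$ and at all but $k$ of the real places. Fix an embedding $K\subset B$ and put $G=B^\times/F^\times$. Let $G(F)^+$ be the subgroup of elements of totally positive norm, and let $\pi^B$ be the Jacquet--Langlands transfer of $\pi$.

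Except in \S\ref{nonsplit}, the prime $\cP$ splits in $K$. We identify $G_\cP=G(F_\cP)$ with $\PGL_2(F_\cP)$ so that $T(F_\cP)$ is the diagonal torus, and we identify $a\in F_\cP^\times$ with $\mathrm{diag}(a,1)$. Put $U_0=\PGL_2(\cO)$.

\section{Measures and the augmentation ideal}

A \emph{measure} on a profinite group, with values in a $p$-adic Banach space, is a bounded additive function of the compact open subsets. It integrates continuous functions.

The Iwasawa algebra of $\cG_{K,\cP}\simeq\Z_p^r$ is the convolution algebra of $\C_p$-valued measures. The map $\nu\mapsto\int\prod_i(1+X_i)^{x_i}d\nu(x)$ identifies it with $\cO_{\C_p}[[X_1,\dots,X_r]][1/p]$, and identifies $\cI$ with $(X_1,\dots,X_r)$. The constant term is $\int d\nu$ and the coefficient of $X_i$ is $\int x_i\,d\nu$. Hence we have an isomorphism
\begin{equation}\label{II2}
\cI/\cI^2\simeq\Hom_{\Z_p}\bigl(\Hom_{\Z_p}(\cG_{K,\cP},\Z_p),\C_p\bigr),\qquad \nu\longmapsto\Bigl(\ell\mapsto\int\ell\,d\nu\Bigr).
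\end{equation}

\section{Local computations}

\subsection{The Steinberg representation and its extensions}
Let $\St$ be the group of locally constant functions $\PP^1(F_\cP)\to\Z$ modulo constants, with the action $(gf)(z)=f(g^{-1}z)$ of $G_\cP$. Thus $\St\otimes\C\simeq\pi_\cP$. Every disc is a translate of $\cO$, so $1_\cO$ generates $\St$ over $\Z[G_\cP]$. Let $\hSt$ be the Banach space of continuous $E$-valued functions modulo constants. An additive map from $\St$ to an $E$-Banach space with bounded image extends uniquely to a continuous linear map on $\hSt$. Functions on a compact open subset of $\PP^1(F_\cP)$ are extended by zero.

Let $\lambda:F_\cP^\times\to E$ be a continuous homomorphism. Consider the pairs $(f,s)$, with $s\in E$ and $f:F_\cP^2\setminus\{0\}\to E$ continuous, such that $f(av)=f(v)+s\lambda(a)$ for $a\in F_\cP^\times$. Let $\cE_\lambda$ be their quotient by the line spanned by $(1,0)$. The group $G_\cP$ acts by $g(f,s)=(f\circ g^{-1},s)$. An element with $s=1$ is
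\[
e_\lambda(v_1,v_2)=\begin{cases}\lambda(v_2),& z=v_1/v_2\in\cO,\\ \lambda(v_1),& z\notin\cO.\end{cases}
\]
We obtain an exact sequence of Banach representations
\begin{equation}\label{ext}
0\longrightarrow\hSt\longrightarrow\cE_\lambda\longrightarrow E\longrightarrow0 .
\end{equation}
The orbit maps are continuous, because continuous functions are uniformly continuous on compact sets. This is the extension of \cite[\S6.1]{Mo}: send $f$ to the function $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto f(d,-c)$. Its cocycle $c_\lambda(g)=ge_\lambda-e_\lambda\in\hSt$ is linear in $\lambda$.

\begin{lemma}\label{cocycle}
Let $t\in F_\cP^\times$ have valuation $h>0$, and put $\cF=\cO\setminus t\cO$. Then
\[
c_\lambda(t)=\lambda\cdot1_\cF+\lambda(t)1_{t\cO}.\qquad\text{In particular,}\qquad c_{\ord}(t)=\sum_{i=1}^h\varpi^i1_\cO .
\]
\end{lemma}

\begin{proof}
The function $e_\lambda(t^{-1}v_1,v_2)-e_\lambda(v_1,v_2)$ equals $0$ for $z\in t\cO$, equals $\lambda(z)-\lambda(t)$ for $z\in\cF$, and equals $-\lambda(t)$ for $z\notin\cO$. Add the constant $\lambda(t)$. For $\lambda=\ord$ the result is $\min(\ord z,h)1_\cO(z)$, which is the sum of the translates $\varpi^i1_\cO=1_{\varpi^i\cO}$.
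\end{proof}

\subsection{Toric integrals}
For a finite place $v$, a unitary character $\chi_v$ of $T(F_v)$ and $f\in\pi_v^B$, Waldspurger's normalized integral is
\[
\alpha_v(f,\chi_v)=\frac{L(1,\varepsilon_v)L(1,\pi_v,ad)}{\zeta_v(2)L(1/2,\pi_v,\chi_v)}\int_{T(F_v)}\langle af,f\rangle\chi_v(a)\,d^\times a .
\]
Here $\varepsilon$ is the quadratic character of $K/F$, and $\langle\ ,\ \rangle$ is an invariant inner product. At $\cP$ we give $\cO^\times$ volume $1$. We have $L(1,\varepsilon_\cP)=(1-q^{-1})^{-1}$ and $L(1,\pi_\cP,ad)=\zeta_\cP(2)$. For unramified $\chi_\cP$ with $\chi_\cP(\varpi)=b$, we have
\[
L(s,\pi_\cP,\chi_\cP)^{-1}=(1-bq^{-s-1/2})(1-b^{-1}q^{-s-1/2}).
\]

\begin{lemma}\label{toric}
Put $C_\cP=(1+q^{-1})\langle1_\cO,1_\cO\rangle$. For every unramified unitary $\chi_\cP$,
\[
\alpha_\cP(1_\cO,\chi_\cP)=C_\cP,\qquad\alpha_\cP(1_{\cO^\times},\chi_\cP)=C_\cP\,L(-1/2,\pi_\cP,\chi_\cP)^{-1}.
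\]
\end{lemma}

\begin{proof}
For $n\ge0$, the translations $z\mapsto z+x$ with $x\in\cO$ fix $1_\cO$ and permute transitively the $q^n$ cosets of $\varpi^n\cO$ in $\cO$. Hence $\langle\varpi^n1_\cO,1_\cO\rangle=q^{-|n|}\langle1_\cO,1_\cO\rangle$ for $n\geq0$, and so for all $n$ by unitarity. The first formula now follows from
\[
\sum_{n\in\Z}q^{-|n|}b^n=(1-q^{-2})L(1/2,\pi_\cP,\chi_\cP).
\]
Replacing $1_\cO$ by $1_{\cO^\times}=1_\cO-\varpi1_\cO$ multiplies the integral by $(1-b)(1-b^{-1})$. This gives the second formula.
\end{proof}

\section{Homology of Shimura sets and Shimura curves}

\subsection{Modular parametrizations}\label{param}
For a compact open subgroup $U\subset G(\hat F)$ put
\[
Y_U=G(F)^+\backslash\bigl(\mathfrak H^k\times G(\hat F)/U\bigr),
\]
where $\mathfrak H$ is the upper half-plane.

If $k=0$, then $Y_U$ is a finite set. Let $\Pi$ be the space of $L$-valued functions in $\pi^B$, and put $V=E$. All Galois actions on $Y_U$ and $V$ are taken to be trivial in this case.

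If $k=1$, we use the following facts \cite[\S\S3.1, 3.2]{YZZ}. The curves $Y_U$ and the right action of $G(\hat F)$ on their tower are defined over $F$. Let $J_U$ be the Jacobian of $Y_U$. When there are cusps, we mean the generalized Jacobian with the reduced cuspidal divisor as modulus, so that its Tate module is always $\Ta J_U=H_1(Y_U,\Z_p)$. There is a simple abelian variety $A/F$ of dimension $[L:\Q]$, with $\mathrm{End}_F(A)=\cO_L$, attached to $\pi$. Put
\[
\Pi=\varinjlim_U\Hom_F(J_U,A)\otimes\Q,\qquad V=\Ta A\otimes_{\cO_L\otimes\Z_p}E .
\]
The space $V$ has dimension $2$. Its determinant is the cyclotomic character, by the Weil pairing. It is an irreducible representation of $\Gal_F$, since $\Ta A\otimes\Q$ is semisimple with commutant $L\otimes\Q_p$ \cite{Fa}.

In both cases $\Pi\otimes_L\C$ is the finite part of $\pi^B$. We fix a non-zero $G_\cP$-homomorphism
\[
\Phi:\St\longrightarrow\Pi,\qquad f\longmapsto\Phi_f .
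\]
This amounts to choosing an $L$-rational vector of $\bigotimes'_{v\nmid\cP\infty}\pi^B_v$. Fix a compact open subgroup $U^\cP\subset G(\hat F^\cP)$ that fixes $\Phi$ and has torsion-free projection to some $G(F_v)$. From now on $U=U^\cP U_\cP$ with $U_\cP$ variable, and $Y_0=Y_{U^\cP U_0}$. The \emph{completed homology} is
\[
\tH=\varprojlim_{U_\cP}H_k(Y_U,\Z_p).
\]
It has commuting actions of $G_\cP$ (on the right), of $\Gal_F$, and of the Hecke algebra $\TT=\Z[\cT_v]$, where $v$ runs over the primes other than $\cP$ at which $B$ and $U^\cP$ are unramified. We write $\theta(\pi)\in L$ for the eigenvalue of $\theta\in\TT$ on $\pi$.

Each $\Phi_f$ induces a $\Gal_F$-equivariant $\Z_p$-linear map $\tH\to V$, which we denote by the same symbol. It satisfies
\begin{equation}\label{equiv}
\Phi_{gf}(\xi)=\Phi_f(\xi g),\qquad\Phi_f(\theta\xi)=\theta(\pi)\Phi_f(\xi).
\end{equation}
Since $1_\cO$ generates $\St$, there is one integer $N\ge1$ such that every $N\Phi_f$ is integral, that is, an $\cO_L$-valued function or a homomorphism $J_U\to A$. So $f\mapsto\Phi_f(\xi)$ is bounded. By continuity we obtain equivariant maps $\Phi_f:\tH\to V$ satisfying \eqref{equiv} for all $f\in\hSt$.

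\subsection{Two properties of completed homology}
Let $\cD$ be the module of compactly supported $\Z_p$-valued measures on $G(\hat F)/U^\cP$. It maps to each $\Z_p[G(\hat F)/U]$, and the homology of $G(F)^+$ with coefficients in the latter module is that of $Y_U$.

\begin{lemma}\label{Hill}
The resulting $G_\cP$-equivariant map $H_k(G(F)^+,\cD)\to\tH$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the fundamental groups of the finitely many components of $Y_0$. By Shapiro's lemma, the map is the sum of the maps
\[
H_k(\Gamma_i,\Z_p[[U_0]])\longrightarrow\varprojlim_{U_\cP\subset U_0}H_k(\Gamma_i,\Z_p[U_0/U_\cP]).
\]
Compute both sides with a resolution of $\Z$ by free $\Z[\Gamma_i]$-modules of finite rank. They agree because inverse limits of compact modules are exact.
\end{proof}

A system of Hecke eigenvalues in $H_*(Y_0,\C)$ is Eisenstein or belongs to a cuspidal representation unramified at $\cP$. By strong multiplicity one, it is not that of $\pi$. Hence there is $\theta_0\in\TT$ with
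\begin{equation}\label{theta0}
\theta_0H_*(Y_0,\Z)=0,\qquad\theta_0(\pi)\neq0 .
\end{equation}

Suppose $k=1$. The components of $Y_U$ are indexed by a quotient of the finite group $F^+\backslash\hat F^\times/\hat F^{\times2}\mathrm{Nrd}(U^\cP)$, which does not depend on $U_\cP$. Choose a good prime $v$ with trivial class in this group, and put $\eta=\cT_v-\mathrm Nv-1$. Then $\eta$ kills $H_0(Y_U,\Z)$ for every $U_\cP$, and $\eta(\pi)\ne0$ by the Weil bound.

\begin{lemma}\label{theta}
Let $k=1$ and $\theta=\eta\theta_0$. Every $G_\cP$-invariant additive map on $\tH$ vanishes on $\theta\tH$.
\end{lemma}

\begin{proof}
Let $U_\cP$ be open and normal in $U_0$. Then $Y_U\to Y_0$ is an unramified covering with group $Q=U_0/U_\cP$. Its Cartan--Leray spectral sequence gives a $\TT$-equivariant exact sequence
\[
H_2(Q,H_0(Y_U,\Z_p))\longrightarrow H_1(Y_U,\Z_p)_Q\longrightarrow H_1(Y_0,\Z_p).
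\]
The outer terms are killed by $\eta$ and $\theta_0$ respectively, so $\theta$ kills the middle term. If $g_1,\dots,g_s$ generate $U_0$ topologically, this says that $\theta H_1(Y_U,\Z_p)\subset\sum_jH_1(Y_U,\Z_p)(g_j-1)$. By compactness, $\theta\tH\subset\sum_j\tH(g_j-1)$.
\end{proof}

\subsection{CM points and Kummer classes}\label{CM}
Put $\Gamma=U^\cP\cap T(\hat F^\cP)$. Class field theory identifies
\[
\cG=T(F)\backslash T(\hat F)/\Gamma
\]
with the Galois group of an abelian extension $K_\infty/K$. Each $y\in\cG$ defines a CM point $z_y=[\tau,y]\in\varprojlim Y_U$, where $\tau\in\mathfrak H^k$ is the fixed point of $T(F)$. Clearly $z_ya=z_{ya}$ for $a\in T(F_\cP)$. For $f\in\St$ put
\[
\mu_y(f)=\Phi_f(z_y),\qquad\text{so that}\qquad\mu_y(af)=\mu_{ya}(f).
\]

If $k=0$, this is the value of a function. It lies in $N^{-1}\cO_L$, and we put $\MM=E$.

If $k=1$, Shimura's reciprocity law says that the points $z_y$ are defined over $K_\infty$ and that $\cG$ permutes them by translation. As usual, $\Phi_f(z_y)\in A(K_\infty)\otimes\Q$ is defined by first subtracting from $z_y$ the Hodge class of degree one on its component. The operator $\eta$ kills that class, and the divisor $\eta z_y$ has degree zero on every component. Therefore
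\begin{equation}\label{integral}
N\eta(\pi)\,\mu_y(f)=(N\Phi_f)(\eta z_y),\qquad\eta z_y\in J_U(K_\infty),
\end{equation}
and the right side is a point of $A(K_\infty)$. We put
\[
\MM=\Bigl(\varprojlim_nA(K_\infty)/p^n\Bigr)\otimes_{\cO_L\otimes\Z_p}E .
\]
The inverse limit is $p$-adically complete and has finite torsion, so $\MM$ is an $E$-Banach space.

In both cases $\mu_y$ is bounded, so it extends to a map $\mu_y:\hSt\to\MM$. In the next lemma $H^k(K_\infty,-)$ denotes the cohomology of $\Gal_{K_\infty}$ as an abstract group. In degrees $0$ and $1$ it contains the continuous cohomology.

\begin{lemma}\label{Kummer}
There are an injective $E$-linear map $\iota:\MM\to H^k(K_\infty,V)$ and classes $\kappa_y\in H^k(K_\infty,\tH)$, for $y\in\cG$, such that
\[
\kappa_ya=\kappa_{ya}\quad(a\in F_\cP^\times),\qquad\iota(\mu_y(f))=\Phi_f(\kappa_y)\quad(f\in\hSt).
\]
\end{lemma}

\begin{proof}
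If $k=0$, let $\iota$ be the identity and $\kappa_y$ the homology class of $z_y$.

Let $k=1$. Continuous $H^1$ commutes with countable inverse limits of finite modules. So the injective Kummer maps $A(K_\infty)/p^n\to H^1(K_\infty,A[p^n])$ give an injection $\MM\to H^1(K_\infty,V)$. Let $\iota$ be $\eta(\pi)$ times this injection. Likewise the Kummer classes of $\eta z_y$ in the groups $H^1(K_\infty,J_U[p^n])$ define a class $\kappa_y$, and $\kappa_ya=\kappa_{ya}$ by functoriality.

For $f\in\St$, the map $N\Phi_f$ sends $\kappa_y$ to the Kummer class of the point \eqref{integral} in $H^1(K_\infty,\Ta A)$. The same holds for a continuous $\Z_p$-valued $f$, because it can be checked modulo each $p^n$, where $f$ is locally constant. Such $f$ span $\hSt$ over $E$.
\end{proof}

\section{Anticyclotomic measures}

\subsection{The measure $\mu$}
The group $T(F)$ is discrete and cocompact in $T(\hat F)$, because $K/F$ is a CM extension. So the kernel $T(F)\cap\Gamma$ of $F_\cP^\times\to\cG$ is discrete and cocompact in $F_\cP^\times$. It is torsion-free by the choice of $U^\cP$. Hence it equals $t^\Z$ for some $t$ of valuation $h>0$.

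Thus $F_\cP^\times/t^\Z$ is an open subgroup of the compact group $\cG$. Let $X\subset\cG$ be a set of representatives of its finitely many cosets, and put $\cF=\cO\setminus t\cO$. Then
\begin{equation}\label{cosets}
\cG=\bigsqcup_{x\in X}x\cF=\bigsqcup_{x\in X}\bigsqcup_{i=1}^hx\varpi^i\cO^\times .
\end{equation}
The quotient of $\cG$ by its torsion subgroup is $\cG_{K,\cP}\simeq\Z_p^{[F_\cP:\Q_p]}$. Functions on $\cG_{K,\cP}$ are viewed as functions on $\cG$.

Give $\cO^\times\subset\cG$ volume $1$. Following \cite[\S\S5.1, 5.4]{Mo}, for a function $\varphi$ on $\cG$ invariant under an open subgroup $H\subset\cO^\times$ we set
\begin{equation}\label{defmu}
\int_\cG\varphi\,d\mu=[\cO^\times:H]\int_\cG\varphi(y)\mu_y(1_H)\,dy .
\end{equation}
We also put
\[
P_T=\int_\cG\mu_y(1_\cO)\,dy=\sum_{y\in\cG/\cO^\times}\mu_y(1_\cO).
\]
If $k=0$, this is a toric period in $L$. If $k=1$, it is a Heegner point in $A(K)\otimes\Q$. Changing the Haar measure or shrinking $U^\cP$ multiplies $P_T$ and the measure on $\cG_{K,\cP}$ by the same constant, so our normalizations lose no generality.

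Since $\mu_{xa}(1_H)=\mu_x(1_{aH})$, the decomposition \eqref{cosets} gives
\begin{equation}\label{unfold}
\int_\cG\varphi\,d\mu=\sum_{x\in X}\mu_x(\varphi_x\cdot1_\cF),\qquad\varphi_x(a)=\varphi(xa).
\end{equation}
This shows that $\mu$ is a well-defined $\MM$-valued measure. By continuity, \eqref{unfold} holds for every continuous $\varphi:\cG\to E$.

\subsection{Period formulas and the constant $C_K$}\label{periods}
We use the formulas of Waldspurger \cite{Wa} and of Gross--Zagier--Zhang in the form of \cite[Theorems 1.4 and 1.2]{YZZ}. There is a constant $C_0\neq0$, depending only on the choice of Haar measures and inner products, such that
\[
\Bigl|\int_\cG\chi(y)f(z_y)\,dy\Bigr|^2=C_0\,\frac{L^{(k)}(1/2,\pi_K,\chi)}{L(1,\pi,ad)}\prod_{v\nmid\infty}\alpha_v(f_v,\chi_v)
\]
for every character $\chi$ of $\cG$ of finite order and every $U^\cP$-invariant $f=\otimes f_v\in\Pi\otimes_L\C$. For $k=1$, the left side is the N\'eron--Tate height on $A(K_\infty)\otimes_L\C$. The identity is one of Hermitian forms, so it extends to sums of pure tensors.

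Write $\alpha^\cP(\Phi,\chi)$ for the value at $\Phi$ of the product of the forms $\alpha_v$ with $v\ne\cP$. Put
\[
C_K(\chi)=C_0\,C_\cP\,\alpha^\cP(\Phi,\chi),\qquad C_K=C_K(1).
\]
By the theorem of Tunnell and Saito \cite{Tu}, \cite{Sa} and the choice of $B$, each $\pi^B_v$ has a non-zero $T(F_v)$-invariant linear form, unique up to scalars. By \cite{Wa}, $\alpha_v(\cdot,1)$ is a non-zero multiple of its squared absolute value. Hence $C_K\neq0$ when $\Phi$ is a test vector for the product of these linear forms, and $L$-rational test vectors exist. We choose $\Phi$ in this way, as the interpolation formula of \cite{Mo} requires. Nothing else depends on this choice.

Apply the period formula to $\Phi_{1_{\cO^\times}}$, with $\chi_\cP$ unramified. Lemma \ref{toric} gives
\[
\Bigl|\int_\cG\chi\,d\mu\Bigr|^2=\frac{C_K(\chi)}{L(-1/2,\pi_\cP,\chi_\cP)}\cdot\frac{L^{(k)}(1/2,\pi_K,\chi)}{L(1,\pi,ad)} .
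\]
This is the interpolation formula of \cite[\S\S5.1, 5.4]{Mo}, whose constant is formed with the trivial character away from $\cP$. So that constant is our $C_K$. Applying the period formula to $\Phi_{1_\cO}$ and $\chi=1$ gives
\begin{equation}\label{height}
|P_T|^2=C_K\,\frac{L^{(k)}(1/2,\pi_K,1)}{L(1,\pi,ad)} .
\end{equation}

\subsection{$p$-adic $L$-functions}
Let $k=1$. We write $\log_p$ for the formal group logarithm attached to a differential of $A$ on which $L$ acts through its fixed embedding. It defines an $E$-linear map $A(K)\otimes_{\cO_L}E\to\C_p$.

\begin{lemma}\label{Log}
The map $A(K)\otimes_{\cO_L}E\to\MM$ is injective. Hence $\log_p$ extends from $A(K)\otimes_{\cO_L}E$ to a bounded $E$-linear map $\Log:\MM\to\C_p$.
\end{lemma}

\begin{proof}
The extension $K_\infty/F$ is Galois, and $\Gal(K/F)$ acts on $\cG$ by inversion. The cyclotomic character of $\Gal_K$ has infinite order and is fixed by $\Gal(K/F)$, so it does not factor through $\cG$. Thus $\Gal_{K_\infty}$ acts non-trivially on $V$. Its invariants form a $\Gal_F$-stable subspace, so they vanish.

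By inflation and restriction, the continuous group $H^1(K,V)$ therefore injects into $H^1(K_\infty,V)$. It contains $A(K)\otimes_{\cO_L}E$ by Kummer theory, which proves the first claim. The second follows because a finite-dimensional subspace of an $E$-Banach space has a closed complement.
\end{proof}

\begin{definition}\label{defLp}
If $k=0$, then $L_\cP^{\df}(\pi_K)$ is the push-forward of $\mu$ to $\cG_{K,\cP}$. If $k=1$, then $L_\cP^{\ind}(\pi_K)$ is the push-forward of $\Log\circ\mu$, for any $\Log$ as in Lemma \ref{Log}.
\end{definition}

Theorem \ref{main} will show that $L_\cP^{\ind}(\pi_K)$ modulo $\cI^2$ does not depend on $\Log$.

\section{$\cL$-invariants}

\subsection{The cohomology class of $\pi$}\label{class}
If $k=0$, let $u$ be the identity of $V=E$. If $k=1$, the map $f\otimes u\mapsto u\circ f$ identifies $\Pi\otimes_L\Hom_E(V,E)$ with the $\pi$-part of the first cohomology of the curves $Y_U$, in the limit over all levels. The involution $G(F)/G(F)^+$ commutes with $G(\hat F)$, so it acts through $\Hom_E(V,E)$. It exchanges holomorphic and antiholomorphic forms, so it fixes a line. Let $u$ span this line.

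In both cases $u\circ\Phi_f$, for $f\in\St$ fixed by $U_\cP$, is a class in
\[
H^k\bigl(G(F),\Map(G(\hat F)/U,E)\bigr)\subset H^k(Y_U,E).
\]

For a $G_\cP$-module $W$, let $\cA(W)=\Map(G(\hat F^\cP)/U^\cP,W)$, with $G(F)$ acting by $(\gamma\psi)(g)=\gamma\psi(\gamma^{-1}g)$. This is an exact functor of $W$. Let $\Iw\subset U_0$ be the stabilizer of the disc $\cO$. It is normalized by $\omega=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)$, and $\omega1_\cO=-1_\cO$ in $\St$. The usual description of $\St^\vee=\Hom(\St,\cO_E)$ as harmonic cocycles on the Bruhat--Tits tree is the exact sequence
\[
0\longrightarrow\St^\vee\longrightarrow\Map(G_\cP/\Iw,\cO_E)^{\omega=-1}\longrightarrow\Map(G_\cP/U_0,\cO_E)\longrightarrow0 .
\]
The first map sends $\psi$ to $g\mapsto\psi(g1_\cO)$, and the second sums over the edges leaving a vertex.

Apply $\cA$ and take $G(F)$-cohomology. Then invert $p$ and pass to the generalized eigenspace of $\TT$ for $\pi$, which we indicate by a subscript $\pi$. By \eqref{theta0}, the third term contributes nothing. We obtain an isomorphism
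\[
H^k(G(F),\cA(\St^\vee))_\pi\simeq H^k\bigl(G(F),\Map(G(\hat F)/U^\cP\Iw,E)\bigr)_\pi^{\omega=-1},
\]
compatible with all Hecke operators away from $\cP$. Let $\phi$ be the class that corresponds to $u\circ\Phi_{1_\cO}$.

Elements of $\St^\vee$ extend to continuous linear forms on $\hSt$, so cup product with $c_\lambda$ is defined on these groups. Cup product with $c_{\ord}$ is an isomorphism onto $H^{k+1}(G(F),\cA(\cO_E))_\pi$. Indeed, the smooth extension with cocycle $c_\ord$ has a resolution by two copies of $\cO_E[G_\cP/U_0]$ \cite[\S2]{Sp2}, so \eqref{theta0} applies again. By multiplicity one and Schur's lemma, cup product with $c_\lambda$ is a scalar multiple of this isomorphism.

\begin{definition}[\cite{Sp1}, {\cite[\S6.2]{Mo}}]
For a continuous homomorphism $\lambda:F_\cP^\times\to\Z_p$, this scalar is the \emph{automorphic $\cL$-invariant} $\cL_\cP(\pi^B,\lambda)\in E$. In particular,
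\begin{equation}\label{defL}
\phi\cup c_\lambda=\cL_\cP(\pi^B,\lambda)\,(\phi\cup c_{\ord})\qquad\text{in }H^{k+1}(G(F),\cA(E)).
\end{equation}
For $\ell:\cG_{K,\cP}\to\Z_p$, let $\ell_\cP$ be its pull-back to $F_\cP^\times$. The vector $\underline{\cL_\cP^\bullet}(\pi)\in\cI/\cI^2$ is the element corresponding under \eqref{II2} to $\ell\mapsto\cL_\cP(\pi^B,\ell_\cP)$.
\end{definition}

In \cite{Mo} the coefficients are $\C_p$ and all levels away from $\cP$ are taken at once. This gives the same scalar, since \eqref{defL} persists under extension of coefficients and change of level.

\subsection{$\cL$-invariants and completed homology}

\begin{proposition}\label{key}
Let $\lambda:F_\cP^\times\to E$ be a continuous homomorphism with $\phi\cup c_\lambda=0$. Then there is a $\Gal_F$-equivariant $\Z_p$-linear map $w:\tH\to V$ such that
\begin{equation}\label{cob}
\Phi_{c_\lambda(g)}(\xi)=w(\xi g)-w(\xi)\qquad\text{for all }g\in G_\cP,\ \xi\in\tH .
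\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: we solve \eqref{cob} after composing with $u$.} The continuous dual of \eqref{ext} gives an exact sequence
\[
0\longrightarrow\cA(E)\longrightarrow\cA(\cE_\lambda')\longrightarrow\cA(\hSt{}')\longrightarrow0 .
\]
Up to sign, its connecting map is cup product with $c_\lambda$. So $\phi$ lifts to a class $\tilde\phi\in H^k(G(F),\cA(\cE'_\lambda))$.

Let $\cC$ be the space of continuous functions $G(\hat F)/U^\cP\to E$. For $e\in\cE_\lambda$, consider the matrix coefficient map
\[
m_e:\cA(\cE_\lambda')\longrightarrow\cC,\qquad m_e(\psi)(g_\cP,g^\cP)=\psi(g^\cP)(g_\cP e).
\]
It is $G(F)$-equivariant, and $m_{ge}(\psi)$ is the right translate of $m_e(\psi)$ by $g\in G_\cP$. By Lemma \ref{Hill}, integration $\cC\times\cD\to E$ pairs $H^k(G(F)^+,\cC)$ with $\tH$. Let $\beta(e,\xi)$ be the pairing of $m_e(\tilde\phi)$ with $\xi$. It is bilinear, and
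\[
\beta(ge,\xi)=\beta(e,\xi g).
\]

We claim that $\beta(f,\xi)=u(\Phi_f(\xi))$ for all $f\in\hSt$. For $f=1_\cO$ this is the definition of $\phi$, and equivariance extends it to $\St$. Now fix a cycle representing $\xi$ and a cocycle representing $\phi$. Then $\beta(f,\xi)$ is a finite sum of integrals $\int\psi(g_\cP f)\,d\nu(g_\cP)$, where $\psi\in\hSt{}'$ and $\nu$ is a compactly supported measure on $G_\cP$. Since $G_\cP$ acts on $\hSt$ by isometries, this is continuous in $f$. The claim follows by density.

Put $w_0(\xi)=\beta(e_\lambda,\xi)$. Then
\begin{equation}\label{cobu}
w_0(\xi g)-w_0(\xi)=\beta(ge_\lambda-e_\lambda,\xi)=u\bigl(\Phi_{c_\lambda(g)}(\xi)\bigr).
\end{equation}
If $k=0$, the proof is complete. Assume now that $k=1$.

\emph{Step 2: we remove $u$.} Since $V$ is irreducible, there is $\sigma\in\Gal_F$ such that $u$ and $u\circ\sigma$ form a basis of $\Hom_E(V,E)$. Define $w_1:\tH\to V$ by
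\[
u(w_1(\xi))=w_0(\xi),\qquad u(\sigma w_1(\xi))=w_0(\sigma\xi).
\]
Apply \eqref{cobu} to $\xi$ and to $\sigma\xi$. Since $\sigma$ commutes with $g$ and with $\Phi_{c_\lambda(g)}$, we obtain the two coordinates of \eqref{cob} for $w_1$.

\emph{Step 3: we make the solution equivariant.} For each $\rho\in\Gal_F$, the map $\rho^{-1}w_1\rho$ also satisfies \eqref{cob}. So $\rho^{-1}w_1\rho-w_1$ is $G_\cP$-invariant, and it vanishes on $\theta\tH$ by Lemma \ref{theta}. Hence $w=\theta(\pi)^{-1}\,w_1\circ\theta$ is $\Gal_F$-equivariant. It still satisfies \eqref{cob}, by \eqref{equiv}.
\end{proof}

\section{The exceptional zero formula}

\subsection{The split case}

\begin{theorem}\label{main}
In both the definite and the indefinite case, we have $\int_\cG d\mu=0$. For every continuous homomorphism $\ell:\cG\to\Z_p$,
\[
\int_\cG\ell\,d\mu=\cL_\cP(\pi^B,\ell_\cP)\cdot P_T\qquad\text{in }\MM .
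\]
\end{theorem}

\begin{proof}
Let $x\in X$. Since $t$ is trivial in $\cG$, we have $xt=x$ and $\ell_\cP(t)=0$. In particular,
\[
\mu_x(1_\cF)=\mu_x(1_\cO)-\mu_{xt}(1_\cO)=0 .
\]
As $\ell(xa)=\ell(x)+\ell_\cP(a)$, formula \eqref{unfold} gives
\[
\int_\cG d\mu=0,\qquad\int_\cG\ell\,d\mu=\sum_{x\in X}\mu_x(\ell_\cP\cdot1_\cF).
\]

Put $\cL=\cL_\cP(\pi^B,\ell_\cP)$ and $\lambda=\ell_\cP-\cL\cdot\ord$. Then $\phi\cup c_\lambda=0$ by \eqref{defL}. Let $w$ be given by Proposition \ref{key}. Being Galois equivariant, it induces a map $H^k(K_\infty,\tH)\to H^k(K_\infty,V)$. By Lemma \ref{Kummer},
\[
\iota\bigl(\mu_x(c_\lambda(t))\bigr)=\Phi_{c_\lambda(t)}(\kappa_x)=w(\kappa_{xt})-w(\kappa_x)=0 .
\]
So $\mu_x(c_\lambda(t))=0$. By Lemma \ref{cocycle}, this says that
\[
\mu_x(\ell_\cP\cdot1_\cF)=\cL\sum_{i=1}^h\mu_{x\varpi^i}(1_\cO).
\]
Now sum over $x\in X$. By \eqref{cosets}, the right side becomes $\cL\cdot P_T$.
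\end{proof}

\begin{proof}[Proof of Theorem \ref{intro} for split $\cP$]
Theorem \ref{main} shows that $L^\bullet_\cP(\pi_K)\in\cI$. If $k=0$, it gives $\nabla L_\cP^{\df}(\pi_K)=\underline{\cL_\cP^{\df}}(\pi)\,P_T$, by \eqref{II2}. The number $P_T\in L$ is real, so by \eqref{height} it is a square root of $C_KL(1/2,\pi_K,1)/L(1,\pi,ad)$. This is the square root meant in the statement.

If $k=1$, apply the bounded map $\Log$ to Theorem \ref{main}. Since $P_T\in A(K)\otimes\Q$, we have $\Log(P_T)=\log_p(P_T)$, and \eqref{II2} gives the formula. The height of $P_T$ is \eqref{height}.
\end{proof}

\subsection{Vanishing in the non-split case}\label{nonsplit}
It remains to prove the last sentence of Theorem \ref{intro}. If $\cP$ does not split, then $T(F_\cP)$ is compact and acts simply transitively on $\PP^1(F_\cP)$. Choose a base point and identify the two sets. The definitions of $\mu_y$ and $\MM$ in \S\ref{CM}, Lemma \ref{Log} and Definition \ref{defLp} apply without change. So does \eqref{defmu}, with $T(F_\cP)$ in place of $\cO^\times$.

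The group $T(F)\cap\Gamma$ is now finite and torsion-free, so $T(F_\cP)$ embeds in $\cG$. Formula \eqref{unfold} then holds with $\cF=T(F_\cP)=\PP^1(F_\cP)$, and $\mu$ is again a measure. Its total mass is zero because $1_\cF$ is constant, hence zero in $\St$. \qed

\section{Appendix: The formal logarithm in the tower}

This appendix explains the need for Definition \ref{defLp}, and it is not used in the proofs above. Let $k=1$, let $\cP$ be split, and let $A$ be an elliptic curve with a differential defined over $F$. As in \cite[\S5.6]{Mo}, suppose that the embedding $\bar\Q\subset\C_p$ induces $\cP$. Let $\bar\mu$ be the push-forward of $\mu$ to $\cG_{K,\cP}$, viewed as a distribution with values in $A(K_\infty)\otimes\Q$.

\begin{proposition}
If the distribution $\log_p\circ\bar\mu$ is bounded, then $\bar\mu=0$.
\end{proposition}

\begin{proof}
By Shimura's reciprocity law, $\sigma\bar\mu(W)=\bar\mu(\sigma W)$ for $\sigma\in\cG$ and compact open $W\subset\cG_{K,\cP}$. The inertia group of the chosen place is the image of $\cO^\times$, which is open. So it suffices to show that $\bar\mu(W)=0$ when $W$ is a coset of an open subgroup $H$ of the inertia group.

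Choose a surjection $H\to\Z_p$. Let $H_n$ be the preimage of $p^n\Z_p$, and let $W_n\subset W$ be a coset of $H_n$. The completions $M_n$ of the fixed fields of the groups $H_n$ form a totally ramified $\Z_p$-extension of $M_0$, and
\[
\log_p\bar\mu(W)=\mathrm{Tr}_{M_n/M_0}\bigl(\log_p\bar\mu(W_n)\bigr).
\]
Tate \cite[\S3.1]{Ta} showed that $|\mathrm{Tr}_{M_n/M_0}(z)|\le C|p|^n|z|$ for $z\in M_n$, with $C$ independent of $n$. Letting $n\to\infty$ gives $\log_p\bar\mu(W)=0$. Finally, $\log_p$ is injective on $A(K_\infty)\otimes\Q$.
\end{proof}

So if $\log_p\circ\bar\mu$ belongs to the Iwasawa algebra, the indefinite formula also holds for it, with both sides equal to zero by Theorem \ref{main} and Lemma \ref{Log}. In general it does not belong there. For example, $\bar\mu\neq0$ for classical Heegner points over $\Q$, by a theorem of Cornut and Vatsal \cite{CV}; see \cite[\S4]{Ca2}.

\end{document}
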